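\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bs}{\mathbb{S}}
\newcommand{\bk}{\mathbb{K}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\qb}{\overline{\mathbb{Q}}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bzz}{\mathbf{z}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title{The units of string topology determine the bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
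For a principal bundle $G\to P\to M$ over a closed manifold, Cohen and Jones identified the group of units $GL_1(\cs(P))$ of the string topology spectrum with the loop space of a component of $\Map(M,BGL_1(\Sigma^\infty(G_+)))$. We prove converses to this theorem when $G$ is a compact, simply connected, simple Lie group. Over simply connected smooth $4$-manifolds, the $A_\infty$ type of $GL_1(\cs(P))$ is a complete invariant of the pair $(M,P)$ up to homotopy equivalence. In higher dimensions it determines the rational cohomology ring of $M$ and the characteristic classes of $P$, up to a symmetry of the Weyl group, provided that this ring is generated in one even degree below twice the Coxeter number. Over a sphere it distinguishes the multiples of a bundle of infinite order, up to sign. We end with examples showing that the four-dimensional theorem fails without the loop structure, without simple connectivity, and in dimension eight.
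\end{abstract}

\tableofcontents

\section*{Introduction}

Let $G\to P\to M$ be a principal bundle over a closed, connected, smooth manifold, with adjoint bundle $P^{Ad}$ and gauge group $\cg(P)$. The string topology spectrum of $P$ is the ring spectrum of sections
$$\cs(P)=\Gamma_M(\Sigma^\infty_M(P^{Ad}_+))\simeq (P^{Ad})^{-TM}$$
studied in \cite{GS,CJ}. Put $R=\Sigma^\infty(G_+)$. The main theorem of Cohen and Jones \cite{CJ}, applied to the $R$-line bundle $\Sigma^\infty_M(P_+)$, is an equivalence of group-like $A_\infty$-spaces
\begin{equation}\label{cj}
GL_1(\cs(P))\simeq\Omega\,\Map_P(M,BGL_1(R)).
\end{equation}
The subscript denotes the component of the composite $M\to BG\xrightarrow{\iota}BGL_1(R)$. The equivalence was extended to bundles of higher rank in \cite{CJ2}.

This formula does not say whether different bundles, or different manifolds, give different groups of units. For $SU(2)$-bundles over $S^4$ the subgroup of based units was computed in \cite{CJ,CK}, and it does not depend on the bundle. The goal of this paper is to decide when the two sides of (\ref{cj}), formed from different bundles, are equivalent.

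The corresponding question for gauge groups has been studied. For $G=SU(2)$ and a fixed simply connected $4$-manifold $M$, work of Kono and Tsukuda \cite{KT,Tk}, completed by Tsutaya \cite{Ty}, shows that $B\cg(P)$ determines $P$ up to self-equivalences of $M$. Kishimoto and Tsutaya \cite{KiT} showed that, for simple $G$, infinitely many bundles over a sphere give infinitely many $A_\infty$ types of gauge groups. These results do not transfer formally to the units. An equivalence between groups of units need not preserve the image of the gauge group, and for $G$ of rank at least two the units have more rational homotopy than the gauge group.

\medskip
We now state the results. Throughout the paper \emph{$G$ is a compact, simply connected, simple Lie group}. We write $W$ for its Weyl group, $h$ for its Coxeter number, $T$ for a maximal torus, and $\ft=\pi_1(T)\otimes\bq$.

\begin{theorem}\label{main1}
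Let $P\to M$ and $P'\to M'$ be principal $G$-bundles over closed, smooth, simply connected $4$-manifolds. The following are equivalent.
\begin{enumerate}
\item $GL_1(\cs(P))\simeq\Omega\,\Map_{P'}(M',BGL_1(R))$ as group-like $A_\infty$-spaces.
\item $\cs(P)\simeq\cs(P')$ as $A_\infty$ ring spectra.
\item There is a homotopy equivalence $f:M\to M'$ with $f^*P'\cong P$.
\end{enumerate}
\end{theorem}

Part of this holds for every fundamental group. Over any closed oriented $4$-manifold with $b_2>0$, the units determine the characteristic number of $P$ up to sign, and they determine $P$ itself if the signature is nonzero (Proposition \ref{four}).

Theorem \ref{main1} rests on a rational theorem that is not confined to dimension four. For $\gamma\in H^*(BG;\bq)=\bq[\ft]^W$, let $\gamma(P)$ be the corresponding characteristic class.

\begin{theorem}\label{main2}
Let $M$ and $M'$ be closed, connected, oriented manifolds of the same even dimension $n\geq4$. Suppose that $H^{ev}(M;\bq)$ and $H^{ev}(M';\bq)$ are generated by their elements of degree $2e$, where $e<h$. If $BGL_1(\cs(P))$ and $BGL_1(\cs(P'))$ are homotopy equivalent, or become so after inverting finitely many primes, then there are
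\begin{itemize}
\item a graded ring isomorphism $\Theta:H^{ev}(M;\bq)\to H^{ev}(M';\bq)$, and
\item an automorphism $\phi$ of $H^*(BG;\bq)$, induced by an element of $GL(\ft\otimes\bc)$ that normalizes $W$,
\end{itemize}
such that $\gamma(P')=\Theta\big(\phi(\gamma)(P)\big)$ for all $\gamma\in H^*(BG;\bq)$.
\end{theorem}

For special unitary groups this gives a classification away from finitely many primes. It applies, for example, to complete flag manifolds, smooth projective toric varieties and quaternionic projective spaces.

\begin{corollary}\label{cor1}
Let $G=SU(h)$ with $h\geq3$. Let $M$ and $M'$ be closed, simply connected, formal manifolds of the same dimension $n\geq4$, with rational cohomology generated in degree $2e<2h$. Then $BGL_1(\cs(P))$ and $BGL_1(\cs(P'))$ become equivalent after inverting finitely many primes if and only if some isomorphism $H^*(M;\bq)\cong H^*(M';\bq)$ of graded rings carries $c_i(P)$ to $c_i(P')$ for every $i$.
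\end{corollary}

The case $M=S^4$ of Theorem \ref{main1} needs a different argument, which works for all spheres.

\begin{theorem}\label{main3}
Let $\alpha\in\pi_d(BG)$ have infinite order, and let $P_k\to S^d$ be classified by $k\alpha$. Then $GL_1(\cs(P_k))\simeq GL_1(\cs(P_l))$ as group-like $A_\infty$-spaces if and only if $k=\pm l$.
\end{theorem}

To prove Theorem \ref{main2} we show that, for each large prime $p$, the fundamental class of $M$ produces a distinguished relation in the mod $p$ cohomology of $BGL_1(\cs(P))$. We then read off $\Theta$ and $\phi$ from these relations as $p$ varies. The use of Steenrod operations at all large primes to produce a linear map of Cartan subalgebras goes back to Adams and Mahmud \cite{AM}. Relations among the corresponding classes for $SU(2)$ gauge groups were studied by Masbaum \cite{Ma}. The proof of Theorem \ref{main3} counts maps from finite complexes, an idea that comes from Lov\'asz \cite{Lo}, and uses a $K$-theoretic obstruction of the kind used by Tsukuda \cite{Tk}.

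\medskip
In Section 1 we construct characteristic classes for $R$-line bundles and find the relation just mentioned. In Section 2 we prove Theorem \ref{main2} and Corollary \ref{cor1}. Section 3 contains the proof of Theorem \ref{main3}. In Section 4 we prove Theorem \ref{main1} and give examples showing its limits.

\section{Characteristic classes of line bundles and the first relation}

In this section we describe the cohomology of
$$\cb(P)=\Map_P(M,X),\qquad X=BGL_1(R).$$
By (\ref{cj}), two groups of units are equivalent as $A_\infty$-spaces exactly when the spaces $\cb(P)$ are homotopy equivalent. We use the following standard facts \cite{HMR,MP}. A component of the space of maps from a finite complex to a nilpotent space of finite type is nilpotent of finite type. Its localizations and $p$-completions are obtained by localizing or completing the target.

As in \cite{ABGHR}, we view $X$ as the space of right $R$-modules equivalent to $R$. The augmentation of $R$ gives a map $L\mapsto L\wedge_R\bs$ from $X$ to $X_0=BGL_1(\bs)$. Let $B$ be its fiber. The smash product gives a map $X_0\times B\to X$ over $X_0$. This is an equivalence on fibers, and hence an equivalence.

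We have $\Omega B\simeq QG$, so $\pi_iB=\pi^s_{i-1}(G)$ and $B$ is $3$-connected. The map $\iota$ lifts canonically to a map $\iota:BG\to B$, which is an isomorphism on $\pi_4\cong\bz$. Thus
\begin{equation}\label{split}
\cb(P)\simeq\Map_0(M,X_0)\times U(P),\qquad U(P)=\Map_P(M,B).
\end{equation}
The first factor is an infinite loop space with finite homotopy groups.

The next lemma is a form of Koszul duality; compare \cite{BM}.

\begin{lemma}\label{chi}
For every spectrum $E$ there is a homomorphism $\chi:E^*(BG)\to E^*(B)$, natural in $E$, with $\iota^*\chi=\mathrm{id}$. If $E$ is a ring spectrum, then $\chi$ is a ring homomorphism.
\end{lemma}

\begin{proof}
Left $R$-modules are the same as parameterized spectra over $BG$. So $E^j(BG)$ is the group of homotopy classes of maps $\bs\to\Sigma^jE$ between trivial modules. The tautological $R$-line bundle $\mathcal L$ over $B$ comes with a trivialization of $\mathcal L\wedge_R\bs$. The functor $\mathcal L\wedge_R(-)$, from left modules to spectra over $B$, commutes with smashing by a spectrum. It therefore sends the trivial module $E$ to the constant parameterized spectrum $E$. Let $\chi$ be its effect on morphisms.

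The product of $a:\bs\to E$ and $b:\bs\to E'$ is the composite $(a\wedge E')\circ b$, so products are preserved. After pulling back along $\iota$, the functor is the equivalence between modules and spectra over $BG$. This gives $\iota^*\chi=\mathrm{id}$.
\end{proof}

Write $H^*(BG;\bq)=\bq[\gamma_1,\dots,\gamma_r]$, where $\gamma_i$ is an integral class of degree $2d_i$ and $2=d_1\leq\dots\leq d_r=h$. Since $G$ is simple, the degrees $2$ and $h$ each occur only once. We take $\gamma_1$ to be the generator of $H^4(BG;\bz)$ that is positive definite on $\ft$.

\begin{lemma}\label{B}
There are integral cohomology classes $y_1,\dots,y_s$ on $B$, with $y_i=\chi(\gamma_i)$ for $i\leq r$, such that
$$y:B\to V=\prod_jK(\bz,|y_j|)$$
is a rational equivalence. For all large primes $p$, the $p$-localization of the fiber of $y$ is $2p$-connected and has $\pi_{2p+1}\cong\bz/p$.
\end{lemma}

\begin{proof}
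The rationalization of $BG$ is an infinite loop space, so the rationalization of $R$ is an augmented $E_\infty$ ring. Hence the rationalization of $B$ is an infinite loop space, and $H^*(B;\bq)$ is a free graded commutative algebra on finitely many generators. The classes $\chi(\gamma_i)$ are independent modulo decomposables, because their restrictions to $BG$ are. So they extend to a set of free generators.

For large $p$, the spectrum $\Sigma^\infty G$ is $p$-locally a wedge of spheres, one of dimension $3$ and the others of larger dimension. The first $p$-torsion in the stable stems is a $\bz/p$ in degree $2p-3$. For large $p$, the map $y$ is therefore a $p$-local isomorphism on $\pi_i$ for $i\leq2p$, while $\pi_{2p+1}B_{(p)}=\bz/p$ and $\pi_iV=0$ for $i>2p$.
\end{proof}

Now let $M$ be oriented of dimension $n\geq4$. Choose an integer $N$ such that $H^*(M;\bz[1/N])$ is free and $H^*(BG;\bz[1/N])=\bz[1/N][\gamma_1,\dots,\gamma_r]$ is the ring of $W$-invariants in $H^*(BT;\bz[1/N])$. Choose a homogeneous basis $\{v\}$ of $H^*(M;\bz[1/N])$ containing $1$. Pulling back along the evaluation map $ev:U(P)\times M\to B$ gives
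$$ev^*y_j=\sum_vy_{j,v}\otimes v .$$
Let $A$ be the free graded commutative $\bz[1/N]$-algebra on those $y_{j,v}$ that have positive degree. After inverting $N$, the space $\Map_P(M,V)$ is a product of Eilenberg--MacLane spaces with these fundamental classes. Hence $A\otimes\bq\cong H^*(\cb(P);\bq)$.

For $i\leq r$, the same formula defines an element
\begin{equation}\label{boldy}
\by_i=a_i\otimes1+\dots+1\otimes\gamma_i(P)\ \in\ A\otimes H^*(M;\bz[1/N]),\qquad a_i=y_{i,1}.
\end{equation}
If $f$ is a polynomial in the $\gamma_i$, we write $f(\by)$ for the result of substituting $\by_i$ for $\gamma_i$. Let $s_j=\sum_\alpha\alpha^j\in H^{2j}(BG;\bz[1/N])$ be the sum over all roots, and put
$$\rho_p=\int_Ms_{p+1}(\by)\in A .$$

\begin{proposition}\label{relation}
For all large primes $p$, the kernel of $A/p\to H^*(\cb(P);\fp)$ in degree $2p+2-n$ contains $\rho_p$ and has dimension at most one.
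\end{proposition}

\begin{proof}
We have $P^1s_2=2s_{p+1}$, and $P^1$ acts trivially on $H^*(M;\fp)$ for large $p$. By Lemma \ref{chi}, the image of $2\rho_p$ is $P^1$ applied to the slant product $ev^*\chi(s_2)/[M]$. That class has degree $4-n\leq0$, so the image is zero.

For the upper bound we may replace $\cb(P)$ by $U(P)$, by (\ref{split}), and localize at $p$. The algebra $A/p$ injects into $H^*(\Map_P(M,V);\fp)$. The fiber of $U(P)\to\Map_P(M,V)$ is a space of sections over $M$ of a fibration whose fiber is that of $y$. By Lemma \ref{B}, it is $(2p-n)$-connected and its next homotopy group has order at most $p$. In the Serre spectral sequence, the only differential that reaches degree $2p+2-n$ of the base is the transgression, and its source has dimension at most one.
\end{proof}

\section{Recovering the cohomology of the base}

The goal of this section is to prove Theorem \ref{main2} and Corollary \ref{cor1}. We begin with two algebraic lemmas. The first says that, as $p$ varies, $p$th powers behave like independent variables.

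\begin{lemma}\label{frob}
Let $\bk$ be an algebraic closure of $\bq(z_1,\dots,z_t)$, and let $D\subset\bk$ be a finitely generated subring. Let $\tau=\sum_af_a\otimes g_a$ and $\tau'=\sum_af'_a\otimes g'_a$ be elements of $\bk\otimes_{\qb}\bk$, with $f_a,g_a,f'_a,g'_a\in D$. Suppose that for all large $p$ the elements $\sum f_a^pg_a$ and $\sum (f'_a)^pg'_a$ of $D/pD$ are linearly dependent over $\fp$. Then $\tau$ and $\tau'$ are linearly dependent over $\qb$.
\end{lemma}

\begin{proof}
We are free to enlarge $D$. Choose a $\qb$-basis $e_1,\dots,e_m$ of the span of the given elements. Their coordinates lie in a ring $\co$ obtained from the integers of a number field $L$ by inverting an integer. The derivations $\partial/\partial z_i$ extend to $\bk$, with field of constants $\qb$. By the Wronskian criterion \cite[Ch.~II]{Ko}, there are monomials $\Delta_1,\dots,\Delta_m$ in these derivations such that $\det(\Delta_ie_j)\neq0$.

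Enlarge $D$ so that it contains $\co$, the $z_i$, the $e_j$ and the inverse of this determinant. Then invert one more element so that $D$ is \'etale over $\bz[z_1,\dots,z_t]$. Now the derivations preserve $D$, and $D/pD$ is reduced. It is nonzero for large $p$.

Let $p$ be a large prime that splits completely in $L$, so that $c^p\equiv c$ modulo $p$ for $c\in\co$. If $\tau=\sum\tau_{ij}e_i\otimes e_j$, then $\sum f_a^pg_a\equiv\sum\tau_{ij}e_i^pe_j$, and similarly for $\tau'$.

Suppose that $\sum c_{ij}e_i^pe_j\equiv0$ modulo $pD$, with $c_{ij}\in\co$. The derivations kill $c_{ij}e_i^p$ modulo $p$. Applying the operators $\Delta_1,\dots,\Delta_m$ and inverting the Wronskian matrix gives $(\sum_ic_{ij}e_i)^p\equiv0$ for each $j$. Hence $\sum_ic_{ij}e_i\equiv0$, and a second application of the Wronskian gives $c_{ij}\equiv0$.

It follows that every minor $\tau_{ij}\tau'_{kl}-\tau_{kl}\tau'_{ij}$ lies in $pD$. This holds for infinitely many $p$, whereas a nonzero element of $\co$ is a unit modulo every large prime. So the minors vanish.
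\end{proof}

Let $x$ be the generic point of $\ft$, and put $a_i=\gamma_i(x)$. The derivations $\partial_i=\partial/\partial a_i$ extend to $\bq(x)$. The last of them is K.~Saito's primitive derivation. The next lemma is known in the theory of Coxeter arrangements \cite{Te}; we include a short proof.

\begin{lemma}\label{cox}
For every $l\geq0$, the vectors $\partial_i\partial_r^{\,l}x\in\ft\otimes\bq(x)$, $1\leq i\leq r$, are linearly independent over $\bq(x)$.
\end{lemma}

\begin{proof}
A Coxeter element has an eigenvector $x_0\in\ft\otimes\bc$ with eigenvalue $e^{2\pi i/h}$ that lies on no root hyperplane \cite[Ch.~3]{Hu}. Invariance gives $\gamma_i(x_0)=0$ for $i<r$. So the line $\bc^\times x_0$ consists of regular points and covers the punctured $a_r$-axis.

The vector $\partial_ix$ is homogeneous of degree $1-d_i$ in $x$. Along this line it therefore equals $a_r^{(1-d_i)/h}v_i$, where $v_1,\dots,v_r$ are constant vectors. They are linearly independent by regularity. Each exponent is negative, so differentiating $l$ times in $a_r$ multiplies each vector by a nonzero function.
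\end{proof}

Now assume the hypotheses of Theorem \ref{main2}. Write $H=H^{ev}(M;\bq)$, $H'=H^{ev}(M';\bq)$ and $n=2em$. Let $\bar A$ be the quotient of $H^*(\cb(P);\bq)$ by the ideal generated by the classes of odd degree. It is the polynomial ring on the generators $y_{j,v}$ of even degree, which we call the \emph{variables}. The given equivalence identifies $\bar A$ with the corresponding ring for $P'$. So (\ref{boldy}) gives elements $\by_i\in\bar A\otimes H$ and $\by'_i\in\bar A\otimes H'$.

\begin{proposition}\label{rigid}
There are a graded ring isomorphism $\Theta:H\to H'$ and an element $g\in GL(\ft\otimes\qb)$ normalizing $W$, such that $\phi(f)=f\circ g$ is an automorphism of $\bq[\ft]^W$ and
$$\by'_i=\Theta\big(\phi(\gamma_i)(\by)\big)\qquad\text{in }\bar A\otimes H',\qquad 1\leq i\leq r.$$
\end{proposition}

\begin{proof}
Let $\bk$ be an algebraic closure of the fraction field of $\bar A$. Choose $x\in\ft\otimes\bk$ with $\gamma_i(x)=a_i$. The coordinates of $x$, together with the variables other than the $a_i$, are algebraically independent.

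Let $\bzz=(\bzz_1,\dots,\bzz_r)$ have entries in $\bar A\otimes H$, or in $\bar A\otimes H'$, with $H^0$-components $a_1,\dots,a_r$. For $F\in\bq(x)$, define the finite Taylor sum
$$F[\bzz]=\sum_I\frac{\partial^IF}{I!}(\bzz-a)^I .$$
This is a ring homomorphism in $F$. Since the Jacobian of the $\gamma_i$ is invertible at $x$, the element $x[\bzz]$ is the unique solution of the equations $\gamma_i(\,\cdot\,)=\bzz_i$ whose $H^0$-component is $x$. Put
$$\bx=x[\by],\qquad w=\int_M\bx\in\ft\otimes\bk .$$
Define $x'$, $\bx'$ and $w'$ in the same way from $\by'$.

Let $\beta$ be the $H^{2e}$-component of $\by_r$. Since $e<h$, its coordinates are variables, of degree $2h-2e$. Let $\by^\circ$ be $\by$ with $\beta$ set to zero. Then
\begin{equation}\label{w}
w=\sum_{l=0}^m\frac1{l!}\int_M\beta^l\,(\partial_r^{\,l}x)[\by^\circ].
\end{equation}

\medskip\noindent\emph{Step 1. The coordinates of $w$ are linearly independent over $\qb$.}
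The term $l=m$ of (\ref{w}) is a multiple of $(\int_M\beta^m)\,\partial_r^mx$. It is nonzero by Lemma \ref{cox} and the hypothesis on $H$, so $w\neq0$. Let $W$ act on $x$ and fix the variables. This action commutes with the $\partial_i$, so $w$ is $W$-equivariant. The linear forms over $\qb$ that vanish on $w$ therefore form a proper $W$-stable subspace of $\ft^*\otimes\qb$. This subspace is zero by irreducibility. The same holds for $w'$.

\medskip\noindent\emph{Step 2. Construction of $g$.}
The equivalence induces an isomorphism $A'\otimes\bq\cong A\otimes\bq$. There are finitely many generators, and the cohomology groups are finitely generated. So, after enlarging $N$, it comes from an isomorphism $A'\cong A$ that is compatible with the maps to $H^*(-;\bz[1/N])$. By Proposition \ref{relation}, $\rho_p$ and $\rho'_p$ are then linearly dependent modulo $p$ for all large $p$.

Let $D\subset\bk$ be generated by $1/N$, the variables, and the coordinates of $\bx$ and $\bx'$. For a root $\alpha$, the element $\alpha(\bx)-\alpha(x)$ has positive degree in the cohomology of $M$. Hence $\alpha(\bx)^p\equiv\alpha(x)^p$ for large $p$, and in $D/pD$ we have
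$$\rho_p=\int_M\sum_\alpha\alpha(\bx)^{p+1}=\sum_\alpha\alpha(x)^p\alpha(w).$$
The same formula holds for $\rho'_p$. Use coordinates on $\ft\otimes\qb$ that are orthonormal for $s_2$. Lemma \ref{frob} and Step 1 give
$$\sum_ix'_i\otimes w'_i=\nu\sum_ix_i\otimes w_i\qquad\text{for some }\nu\in\qb^\times .$$
Both tensors have rank $r$. Hence $x'=gx$ and $g^{t}w'=\nu w$ for some $g\in GL(\ft\otimes\qb)$.

Now $\gamma_i(gx)=a'_i$ lies in $\qb[x]\cap\bar A=\bq[a_1,\dots,a_r]$. So $\phi(f)=f\circ g$ is an injective graded endomorphism of $\bq[\ft]^W$, and hence an automorphism. Since $g$ preserves the ring of invariants, it normalizes $W$. In degree four we have $\phi(\gamma_1)=\lambda\gamma_1$ with $\lambda\in\bq^\times$. Thus $g^tg=\lambda$, and $w'=\kappa gw$ with $\kappa=\nu/\lambda$.

Put $\bzz_i=\phi^{-1}(\gamma_i)(\by')\in\bar A\otimes H'$. This element has total degree $2d_i$ and $H^0$-component $a_i$. By uniqueness, $g^{-1}\bx'=x[\bzz]$. Therefore
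\begin{equation}\label{period}
\int_{M'}x[\bzz]=\kappa\int_Mx[\by].
\end{equation}

\medskip\noindent\emph{Step 3. Construction of $\Theta$.}
The coefficients of $\bzz_i$ in cohomological degree $2ej$ have degree $2d_i-2ej$ in $\bar A$. For $j\geq1$ this is less than $2h-2e$, unless $(i,j)=(r,1)$, when it equals $2h-2e$. So $\beta$ occurs in $\bzz$ only through a summand $\Theta\beta$ of $\bzz_r$, where $\Theta:H^{2e}\to (H')^{2e}$ is a $\bq$-linear map. Let $\bzz^\circ$ be $\bzz$ with $\beta$ set to zero. Comparing the terms of degree $l$ in $\beta$ in (\ref{period}) gives
\begin{equation}\label{terms}
\int_{M'}(\Theta\beta)^l\,(\partial_r^{\,l}x)[\bzz^\circ]=\kappa\int_M\beta^l\,(\partial_r^{\,l}x)[\by^\circ],\qquad0\leq l\leq m.
\end{equation}
For $l=m$ this says that $\int_{M'}(\Theta\beta)^m=\kappa\int_M\beta^m$. In particular $\kappa$ is rational.

If $\Theta v=0$, then differentiating this identity in the direction $v$ gives $\int_Mv\beta^{m-1}=0$. The $l$th powers of elements of $H^{2e}$ span $H^{2el}$, so $v=0$ by Poincar\'e duality. Thus $\Theta$ is injective. Exchanging $M$ and $M'$ gives an injection in the other direction, so $\Theta$ is bijective.

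By Poincar\'e duality, the kernel of $\mathrm{Sym}(H^{2e})\to H$ is determined by the polynomial $\int_M\beta^m$ up to a scalar. Hence $\Theta$ extends to a ring isomorphism $H\to H'$, and $\int_{M'}\Theta=\kappa\int_M$.

\medskip\noindent\emph{Step 4. We have $\bzz=\Theta\by$.}
Identify $H'$ with $H$ by $\Theta$, and suppose that $\bzz^\circ\neq\by^\circ$. Let $2ej>0$ be the lowest cohomological degree in which they differ, and let $\delta_i\in\bar A\otimes H^{2ej}$ be the difference of their $i$th entries in that degree.

Take $l=m-j$ in (\ref{terms}). Only the degree $2ej$ components of the Taylor sums contribute, and these differ by $\sum_i\delta_i\,\partial_i\partial_r^{\,l}x$. Thus
$$\sum_i\Big(\int_M\beta^l\delta_i\Big)\,\partial_i\partial_r^{\,l}x=0.$$
By Lemma \ref{cox}, $\int_M\beta^l\delta_i=0$ for every $i$. The $\delta_i$ do not involve $\beta$, so Poincar\'e duality gives $\delta_i=0$. This is a contradiction. Hence $\bzz=\Theta\by$, and applying $\phi$ gives the stated formula.
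\end{proof}

Setting all the variables to zero in Proposition \ref{rigid} proves Theorem \ref{main2}. We now prove Corollary \ref{cor1}.

\begin{proof}
Suppose that the classifying spaces are equivalent after inverting finitely many primes. Conjugation by $g$ is an automorphism of the symmetric group $W$ that preserves the transpositions, so it is inner. By Schur's lemma, $g$ is a scalar $\epsilon$ times an element of $W$. Hence $\phi(c_i)=\epsilon^ic_i$. Both $\epsilon^2$ and $\epsilon^3$ are rational, so $\epsilon$ is rational. The composite of $\Theta$ with the automorphism that acts by $\epsilon^j$ on $H^{2j}$ is the required isomorphism.

Conversely, by formality such an isomorphism is induced by a rational equivalence between $M$ and $M'$. Since these are finite complexes, it comes from an equivalence $M[1/N]\simeq M'[1/N]$ for some $N$. The two resulting maps to $BG[1/N]$ have the same rational Chern classes, so they become homotopic after enlarging $N$. They then determine the same component of the space of maps into $X[1/N]$.
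\end{proof}

\section{Bundles over spheres}

In this section we prove Theorem \ref{main3}. Put $c=\dim G+1$, so that $\pi_iX$ is finite for $i>c$. By a \emph{test complex} we mean a finite complex with one vertex whose other cells all have dimension greater than $c$. We write $v_p$ for the $p$-adic valuation, and we also write $\alpha$ for the image of $\alpha$ in $\pi_dB\subset\pi_dX$.

\begin{proposition}\label{count}
Suppose that $\cb(P_k)\simeq\cb(P_l)$ and $v_p(k)<v_p(l)$. Then for every test complex $Y$ and every based map $f:Y\to X_{(p)}$, the map $f\vee k\alpha$ extends over $Y\times S^d$.
\end{proposition}

\begin{proof}
Localize $X$ at $p$ and put $\beta=k\alpha$. Then $l\alpha=q\beta$ with $q\in p\bz_{(p)}$. For $f:Y\to X$, let
$$C_f=\pi_d(\Map(Y,X),f),\qquad \Pi_f=\pi_1(\Map(Y,X),f),$$
and let $ev:C_f\to\pi_dX$ be evaluation at the vertex. We must show that $\beta\in ev(C_f)$.

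The map $ev$ is a homomorphism of $\bz_{(p)}$-modules, and it is $\Pi_f$-invariant because $X\simeq X_0\times B$ is a simple space. The based mapping space from $Y$ to $X$ has finitely many components, each with finite homotopy groups. Since $\pi_1X$ is also finite, the sets $[Y,X]$, $\Pi_f$ and $\ker(ev)$ are finite.

By the exponential law,
$$[Y,\Map_\beta(S^d,X)]=\coprod_{f\in[Y,X]}ev^{-1}(\beta)/\Pi_f .$$
By Burnside's lemma, the cardinality of this set is
\begin{equation}\label{burn}
\sum_{f\in[Y,X]}\frac1{|\Pi_f|}\sum_{\substack{\sigma\in\Pi_f\\ \beta\in ev(C_f^\sigma)}}\big|\ker(ev)\cap C_f^\sigma\big|,
\end{equation}
where $C_f^\sigma$ is the submodule fixed by $\sigma$. Every term of this sum also occurs in the sum for $q\beta$. All terms are positive, and the two sums are equal by hypothesis. So they have the same terms. Taking $\sigma=1$, and using $q\in p\bz_{(p)}$, we find that for every test complex and every $f$,
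\begin{equation}\label{divide}
p\beta\in ev(C_f)\quad\Longrightarrow\quad\beta\in ev(C_f).
\end{equation}

We now use induction on the number of cells. The claim is clear for a point. Write $Y=Y'\cup_\psi e^j$ and $f'=f|_{Y'}$, and assume that $\beta\in ev(C_{f'})$. Put $Y_i=Y'\cup_{p^i\psi}e^j$. Let $f_i$ be the composite of $f$ with the map $Y_i\to Y$ that is the identity on $Y'$ and has degree $p^i$ on the last cell.

The fibration $\Map(Y_i,X)\to\Map(Y',X)$ has fiber $\Omega^jX$ over $f'$. Let $o_i:C_{f'}\to\pi_{j+d-1}X$ be its boundary homomorphism. Its kernel is the image of $C_{f_i}$, and $o_i=p^io_0$ by naturality. The target is a finite $p$-group, so $\beta\in ev(C_{f_i})$ for large $i$.

Suppose that $\beta\in ev(C_{f_i})$ with $i\geq1$. Then $\beta=ev(z)$ for some $z\in C_{f'}$ with $p^io_0(z)=0$. Hence $o_{i-1}(pz)=0$, and so $p\beta\in ev(C_{f_{i-1}})$. By (\ref{divide}), $\beta\in ev(C_{f_{i-1}})$. Descending to $i=0$ completes the proof.
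\end{proof}

We now prove Theorem \ref{main3}.

\begin{proof}
A reflection of $S^d$ gives the equivalence when $k=-l$. Suppose that $\cb(P_k)\simeq\cb(P_l)$ and $|k|\neq|l|$. After exchanging $k$ and $l$ if necessary, there is a prime with $v_p(k)<v_p(l)$. In particular $k\neq0$. Since $\alpha$ has infinite order, $d$ is even and $d\geq4$.

Let $Z$ be the $c$-connected cover of $BG$, with a cell structure whose skeleta are test complexes. On each skeleton, Proposition \ref{count} provides an extension of $\iota\vee k\alpha$ to the product with $S^d$, with values in $B_{(p)}$. There are only finitely many homotopy classes of such extensions, so we can choose them compatibly. This gives a map $F:Z\times S^d\to B_{(p)}$ that restricts to $k\alpha$ on $S^d$ and to $\iota$ on every skeleton of $Z$.

Let $K$ denote $p$-adic complex $K$-theory. By Anderson and Hodgkin \cite{AH}, an Eilenberg--MacLane space $K(\pi,j)$ with $\pi$ finitely generated and $j\geq3$ is $K$-acyclic. The map $Z\to BG$ is a finite composite of fibrations with such fibers, so $K(Z)=K(BG)$. Moreover $K(Z)$ is the inverse limit over the skeleta, since the groups involved are compact.

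We have $K(Z\times S^d)=K(BG)[\epsilon]/(\epsilon^2)$. For $\rho$ in the representation ring $R(G)$, write
$$F^*\chi(\rho)=\rho+\partial(\rho)\,\epsilon .$$
The Adams operation $\psi^\ell$ is a map of spectra when $p\nmid\ell$. So Lemma \ref{chi} shows that $\partial:R(G)\to K(BG)$ is a derivation satisfying
\begin{equation}\label{adams}
\partial\psi^\ell=\ell^{d/2}\psi^\ell\partial .
\end{equation}
The augmentation of $\partial(\rho)$ is the reduced $K$-theory class of the bundle associated to $P_k$ and $\rho$. It is nonzero for some $\rho$, because $k\alpha$ has infinite order and Chern characters detect $\pi_d(BG)\otimes\bq$.

Choose a homomorphism $\xi:S^1\to T$ with trivial stabilizer in $W$. Restriction along $\xi$ turns $\partial(\rho)$ into a power series in $K(BS^1)=\bz_p[[t-1]]$. Evaluating at a $p$-power root of unity $\zeta\neq1$ gives a derivation $\partial_\zeta:R(G)\to\bq_p(\zeta)$ at the point $\xi(\zeta)$.

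For all but finitely many $\zeta$, the point $\xi(\zeta)$ has trivial stabilizer in $W$. The map $T\to T/W$ is then \'etale at this point, so $\partial_\zeta$ extends to a derivation of $R(T)$. Let $\ell$ be one more than the order of $\zeta$. Computing on characters of $T$ gives $\partial_\zeta\psi^\ell=\ell\,\partial_\zeta$. On the other hand, $\zeta^\ell=\zeta$, so (\ref{adams}) gives $\partial_\zeta\psi^\ell=\ell^{d/2}\partial_\zeta$. Therefore $\partial_\zeta=0$.

By Weierstrass preparation, a nonzero element of $\bz_p[[t-1]]$ vanishes at only finitely many $\zeta$. So each of these power series is zero. This contradicts the nonvanishing of one of their constant terms.
\end{proof}

\section{Four-manifolds}

The goal of this section is to make Proposition \ref{rigid} integral in dimension four and to deduce Theorem \ref{main1}. Let $M$ be a closed, connected, oriented $4$-manifold. Since $BG$ is $3$-connected, a bundle $P\to M$ is classified by the integer $k=\int_M\gamma_1(P)$.

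Suppose that $\cb(P)\simeq\cb(P')$, and that $M$ and $M'$ both have $b_2>0$. Then Proposition \ref{rigid} applies with $e=1$. Write $u=a_1$, and let $\mu\in\bar A\otimes H^2$ be the $H^2$-component of $\by_1$. As before, let $\phi(\gamma_1)=\lambda\gamma_1$ and $\int_{M'}\Theta=\kappa\int_M$. The equation $\by'_1=\lambda\Theta\by_1$ says that
\begin{equation}\label{three}
u'=\lambda u,\qquad\mu'=\lambda\Theta\mu,\qquad k'=\lambda\kappa k .
\end{equation}
We first determine the sign of $\lambda$.

\begin{lemma}\label{positive}
If $k\neq0$, then $\lambda>0$.
\end{lemma}

\begin{proof}
Suppose that $\lambda<0$. For $v\in H^2$ we have $k'\int_{M'}(\Theta v)^2=\lambda\kappa^2k\int_Mv^2$. Exchanging $M$ and $M'$ inverts $\lambda$. So we may assume that there is an integral class $v$ with $k\int_Mv^2>0$.

Choose a nonzero $\xi\in\pi_1(T)$, and a real algebraic number $s$ with $s^2\gamma_1(\xi)\int_Mv^2=k$. Let $L\subset\bc$ be a Galois number field containing $s$ and the entries of $g$. By the Chebotarev density theorem, infinitely many primes $\mathfrak p$ of $L$ have complex conjugation as their Frobenius element. Let $\mathfrak p$ be one of these, lying over a large prime $p$. The image of $s$ in $L_{\mathfrak p}$ then lies in $\bz_p$.

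Let $t$ generate $H^2(BS^1)$. The class $\xi\otimes(t+sv)$ defines a map
$$BS^1\times M\to BT^\wedge_p\to BG^\wedge_p .$$
Its restriction to $M$ has characteristic number $k$, so it lies in the component of $P$. Taking the adjoint gives a map $BS^1\to\cb(P)^\wedge_p$. In mod $p$ cohomology this map sends $a_i$ to $\gamma_i(\xi)t^{d_i}$ and kills the odd classes. Hence it sends $a'_i$ to $\gamma_i(g\xi)t^{d_i}$.

The homomorphism $\gamma_i\mapsto a'_i$ commutes with $P^1$, by Lemma \ref{chi}. The identity $P^1s_2=2s_{p+1}$ therefore gives
$$\sum_\alpha\alpha(g\xi)^2\equiv\sum_\alpha\alpha(g\xi)^{p+1}\equiv\sum_\alpha|\alpha(g\xi)|^2\pmod{\mathfrak p}.$$
This holds for infinitely many $\mathfrak p$, so the outer terms are equal. But the left side is $\lambda s_2(\xi)<0$, which is a contradiction.
\end{proof}

Elements of $\bar A$ can be evaluated on homotopy classes. Let $j$ be the positive generator of $u(\pi_4\cb(P))\subset\bz$, and let $\Lambda=\mu(\pi_2\cb(P))\subset H^2(M;\bz)/\text{torsion}$. Since $u$ and the coordinates of $\mu$ are polynomial generators, $j$ is defined and $\Lambda$ has finite index. By (\ref{three}),
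\begin{equation}\label{lattice}
j'=|\lambda|\,j,\qquad\Lambda'=\lambda\Theta(\Lambda).
\end{equation}

Consider the evaluation fibration $F\to U(P)\to B$. The pinch map $M\to M\vee S^4$ lets $\pi_4B$ act on the space of based maps. This action identifies $F$ with the component of the constant map, and does not change maps outside a disc. Thus $\pi_iF\cong[\Sigma^iM,B]$. Since $B$ is $3$-connected, we obtain the following facts.
\begin{itemize}
\item $\pi_iU(P)\cong[\Sigma^iM,B]$ for $i=1,2$.
\item $\Lambda$ is the image of $[\Sigma^2M,B]$ in $H^4(\Sigma^2M;\bz)/\text{torsion}$.
\item There is an exact sequence $0\to\bz/j\to[\Sigma^3M,B]\to\pi_3U(P)\to0$.
\end{itemize}
We also have $\pi_i\Map_0(M,X_0)\cong\pi_iX_0\oplus[\Sigma^iM,X_0]$.

\begin{proposition}\label{four}
Let $M$ and $M'$ be closed, connected, oriented $4$-manifolds with $b_2>0$ and $\Sigma M\simeq\Sigma M'$. If $\cb(P)\simeq\cb(P')$, then $(k',\sign M')=\pm(k,\sign M)$.
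\end{proposition}

\begin{proof}
By the facts above and (\ref{split}), the product of $j$ with the order of the torsion subgroup of $\pi_3\cb(P)$ depends only on the homotopy type of $\Sigma M$. So does the index of $\Lambda$. Hence $j=j'$. By (\ref{lattice}), $|\lambda|=1$, and $\lambda\Theta$ has determinant $\pm1$ on $H^2$ with respect to integral bases.

The map $\lambda\Theta$ multiplies the intersection form by $\lambda^2\kappa=\kappa$. Both forms are unimodular, so $\kappa=\pm1$ and $\sign M'=\kappa\sign M$. Finally, $k'=\kappa k$ by (\ref{three}) and Lemma \ref{positive}.
\end{proof}

We now prove Theorem \ref{main1}.

\begin{proof}
Statement 3 implies statement 2, because $\cs(P)$ is a ring spectrum of sections. Statement 2 implies statement 1 by (\ref{cj}). So assume that $\cb(P)\simeq\cb(P')$, and orient both manifolds.

The rank of $\pi_2\cb(P)$ is $b_2(M)+\dim H_5(G;\bq)$, so $M$ and $M'$ have the same second Betti number $b$. If $b=0$, both are homotopy equivalent to $S^4$, and Theorem \ref{main3} finishes the proof. Assume that $b>0$.

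The suspension $\Sigma M$ is obtained by attaching a $5$-cell to a wedge of $b$ three-spheres. The attaching map lies in $(\bz/2)^b$, and it is zero exactly when the intersection form is even. Since $GL_b(\bz)$ acts transitively on the nonzero vectors, $\Sigma M$ is determined by $b$ and the parity of the form.

We claim that the parities agree. The cofibration sequence of the top cell gives
$$|[\Sigma M,B]|=\frac{|\pi_5B|}{[H^2(M;\bz):\Lambda]},\qquad|[\Sigma M,X_0]|\leq|\pi_3X_0|^b\,|\pi_5X_0| .$$
If the form is even, then $\Sigma M$ is a wedge of spheres, so $\Lambda=H^2(M;\bz)$ and the inequality is an equality. Suppose that the form of $M$ is even. The equality $|\pi_1\cb(P)|=|\pi_1\cb(P')|$ then forces $\Lambda'=H^2(M';\bz)$. By (\ref{lattice}), $\lambda\Theta$ is an isomorphism of unimodular lattices that multiplies the form by a constant. The constant must be $\pm1$, so the form of $M'$ is even. By symmetry, this proves the claim.

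Thus $\Sigma M\simeq\Sigma M'$. By Proposition \ref{four}, we may orient $M'$ so that $k'=k$ and $\sign M'=\sign M$. Indefinite unimodular forms are classified by rank, signature and parity \cite{MH}. Definite intersection forms of closed, smooth, simply connected $4$-manifolds are diagonal, by Donaldson's theorem \cite{Do}. So the two intersection forms are isomorphic. By the theorem of Whitehead and Milnor \cite{MH}, there is an orientation preserving homotopy equivalence $f:M\to M'$. The bundle $f^*P'$ has characteristic number $k$, so it is isomorphic to $P$.
\end{proof}

We end with three examples, all with $G=SU(2)$.

\medskip
\emph{The loop structure is needed.} Here $P^{Ad}$ is the fiberwise one-point compactification of the adjoint vector bundle. Over $S^4$, its stable spherical fibration is an element of $\pi_3^s=\bz/24$ that depends linearly on $k$. So the spectrum $\cs(P_k)$, and with it the homotopy type of the identity component of $GL_1(\cs(P_k))$, depends only on $k$ modulo $24$. By Theorem \ref{main1}, the $A_\infty$ types of the groups $GL_1(\cs(P_k))$ with $k\geq0$ are all distinct.

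\medskip
\emph{Simple connectivity is needed.} Let $M$ be a smooth homology $4$-sphere with nontrivial fundamental group, and let $f:M\to S^4$ have degree one. The Atiyah--Hirzebruch spectral sequence shows that $\cs(P)\to\cs(f^*P)$ is an equivalence of ring spectra for every bundle $P\to S^4$.

\medskip
\emph{The theorem fails in dimension eight.} We have $\pi_8(BG)=\pi_7(S^3)=\bz/2$, while $\pi_8B=\pi^s_4=0$. So the nontrivial bundle over $S^8$ gives a trivial $R$-line bundle. Its string topology spectrum is the endomorphism ring of that line bundle \cite{CJ}, so it is equivalent, as a ring spectrum, to that of the trivial bundle.

\medskip
In high dimensions one can therefore hope to recover a bundle only up to some ambiguity, as in Theorem \ref{main2}. We do not know whether the hypothesis on the cohomology ring in that theorem can be removed. Nor do we know whether the units determine $|k|$ over every oriented $4$-manifold with $b_2=0$.

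\end{document}
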